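\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\zh}{\widehat{\mathbb Z}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\geom}{\mathrm{geom}}
\DeclareMathOperator{\GSp}{GSp}
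\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title[Maximal Galois Images in Rational Families]{A Short Proof of Maximality of Galois Images \\ in Rational Families of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landesman, Swaminathan, Tao, and Xu proved that almost every member of a non-isotrivial rational family of principally polarized abelian varieties with big monodromy has the largest possible adelic Galois image. We give a short proof, which is the same in every dimension. It combines the isogeny theorem of Masser and W\"ustholz with one sieve estimate and an elementary criterion for a subgroup of $\GSp_{2g}(\FF_\ell)$ to contain $\Sp_{2g}(\FF_\ell)$. It also improves the error term from $O((\log B)^{-n})$ to $O(B^{-1/2+\eps})$.
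\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\subsection{Background}

By a theorem of Serre~\cite{Ser72}, the Galois action on the torsion of an elliptic curve without complex multiplication over a number field has open image in $\GL_2(\zh)$. For a typical curve, the index of this image is known exactly. Duke~\cite{Duk97} showed that almost all elliptic curves over $\QQ$ have surjective image modulo every prime, and Jones~\cite{Jon10} showed that almost all have adelic index $2$, the least value possible over $\QQ$. Zywina extended these results to all number fields~\cite{Zyw10a}, and then to all non-isotrivial rational families of elliptic curves~\cite{Zyw10b}.

In higher dimension, Wallace~\cite{Wal14} studied abelian surfaces, and Landesman, Swaminathan, Tao, and Xu~\cite{LSTX} treated all non-isotrivial rational families with big monodromy. A result of this kind had earlier been announced by Zureick-Brown and Zywina. The proof in~\cite{LSTX} builds on two substantial results. One is Wallace's version of Hilbert irreducibility. The other is Lombardo's effective open image theorem (see~\cite{BL} and the appendix to~\cite{LSTX}), which is proved by going through the classes of maximal subgroups of $\GSp_{2g}(\FF_\ell)$. Later, Zywina~\cite{Zyw19b} proved that almost all members have bounded index even without big monodromy. His argument uses an effective open image theorem~\cite{Zyw19a} that rests on the structure theory of Nori and of Larsen and Pink. These proofs suggest the following question.

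\begin{question}
Can the theorem of~\cite{LSTX} be deduced directly from the isogeny theorem and the large sieve, without a structure theory for the subgroups of $\GSp_{2g}(\FF_\ell)$?
\end{question}

\subsection{Main Result}

We show that it can: Jordan's classical theorem on finite linear groups is the only such structure theorem that is needed.

Let $K$ be a number field, $U$ a dense open subscheme of $\PP^r_K$, and $A \to U$ a principally polarized abelian scheme of relative dimension $g$. We call the family \emph{non-isotrivial} if its map to the coarse moduli space is nonconstant, which forces $g, r \geq 1$. Write $H_A \subset \GSp_{2g}(\zh)$ for the image of $\pi_1(U)$ acting on the torsion of $A$. For $u \in U(K)$, write $H_{A_u} \subset H_A$ for the Galois image of the fiber. Let $\Ht$ be the absolute multiplicative height on $\PP^r(K)$. For $u \in \OO_K^r$, put $\|u\| = \max_{\sigma,i} |\sigma(u_i)|$, where $\sigma$ runs over the complex embeddings of $K$. The closure of the commutator subgroup of a group $G$ is denoted by $G'$.

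\begin{theorem}\label{thm:main}
Suppose that $A \to U$ is non-isotrivial and that $H_A$ is open in $\GSp_{2g}(\zh)$. Put $\delta_K = [H_A \cap \Sp_{2g}(\zh) : H_A']$ if $K = \QQ$, and $\delta_K = 1$ otherwise. Then $[H_A : H_{A_u}] \geq \delta_K$ for every $u \in U(K)$. Moreover, for every $\eps > 0$, as $B \to \infty$,
\begin{align*}
\frac{|\{u \in U(K) \cap \OO_K^r : \|u\| \le B,\ [H_A : H_{A_u}] = \delta_K\}|}{|\{u \in U(K) \cap \OO_K^r : \|u\| \le B\}|} &= 1 + O(B^{-1/2+\eps}), \\
\frac{|\{u \in U(K) : \Ht(u) \le B,\ [H_A : H_{A_u}] = \delta_K\}|}{|\{u \in U(K) : \Ht(u) \le B\}|} &= 1 + O(B^{-1/2+\eps}),
\end{align*}
with implied constants depending only on $A \to U$ and $\eps$.
\end{theorem}

\begin{remark}
This contains~\cite[Theorem 1.1]{LSTX}, in which the error is $O((\log B)^{-n})$ for every $n$. For $g = 1$, Zywina~\cite{Zyw10b} has the sharper error $O(B^{-1/2}\log B)$. Our constants are ineffective, because we use the Siegel--Walfisz theorem.
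\end{remark}

The proof has a single counting step, Proposition~\ref{prop:sieve}. It says that for most $u$, every element of the geometric monodromy group at a small level is conjugate to a Frobenius element of $A_u$. Everything else is proved one fiber at a time.
\begin{enumerate}
\item At a fixed level $M$, and at primes $\ell$ up to a power of $\log B$, these Frobenius elements force the image to be full.
\item At every larger $\ell$, one of the Frobenius elements found at level $M$ has eigenvalues in general position, and the isogeny theorem gives irreducibility. Proposition~\ref{prop:criterion} shows, by linear algebra and a point count, that the image then contains $\Sp_{2g}(\FF_\ell)$.
\item These facts give $H_{A_u}' = H_A'$, which settles the case $K = \QQ$. For $K \neq \QQ$, the rest of $H_A$ is obtained from quotients of Frobenius elements at two primes of the same residue characteristic.
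\end{enumerate}

\begin{remark}
The simplification lies mainly in Proposition~\ref{prop:criterion}, which takes the place of the effective open image theorems, and in the repeated use of Proposition~\ref{prop:sieve}. The latter replaces four separate counting arguments in~\cite{LSTX}: the irreducibility theorems of Cohen--Serre, of Wallace, and of Zywina, and a sieve for Frobenius polynomials with maximal Galois group. We also do not need the Margulis normal subgroup theorem, or separate arguments for $g = 1$ and $g = 2$. The isogeny theorem remains the deepest input, as it is in the earlier proofs.
\end{remark}

\begin{remark}
Much of the strategy is inherited. Sieving for small $\ell$ and applying the work of Masser and W\"ustholz for large $\ell$ is Duke's method~\cite{Duk97}. Controlling all large $\ell$ by one Frobenius element goes back to Serre~\cite{Ser00} and is central in~\cite{BL,LSTX,Zyw19a}. The closest precedent for Proposition~\ref{prop:criterion} is~\cite{Zyw19a}, which combines the isogeny theorem with a Frobenius element of maximal rank. Our use of logarithms of unipotent elements comes from Nori~\cite{Nor87}. The idea of comparing the primes above a split rational prime is from~\cite[\S6]{Zyw10a}. Further debts are noted where they occur. No result of~\cite{LSTX}, or of the papers of Wallace, Lombardo, and Zywina, is assumed.
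\end{remark}

Section~\ref{sec:groups} contains the group theory. Section~\ref{sec:background} collects what we need about abelian varieties, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Properties of Symplectic Groups}\label{sec:groups}

In this section we prove two criteria for a group of symplectic similitudes to be large, one over $\FF_\ell$ and one over $\zh$.

\subsection{Notation and Classical Facts}

We write $\mult$ for the multiplier character of $\GSp_{2g}$, and $G(m)$ for the reduction modulo $m$ of a subgroup $G \subset \GSp_{2g}(\zh)$. The letters $\ell$ and $p$ denote primes. We use the following facts.
\begin{enumerate}
\item[(S1)] The group $\Sp_{2g}(\FF_\ell)$ has order $\ell^{g^2}\prod_{i=1}^g(\ell^{2i}-1)$ and is generated by elements of order $\ell$. For $\ell \geq 5$ it is perfect, and its proper normal subgroups lie in $\{\pm 1\}$~\cite{OM78}.
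\item[(S2)] The Lie algebra $\fsp_{2g}$ is simple over every field of characteristic different from $2$.
\item[(S3)] For $\ell \geq 5$, no proper closed subgroup of $\Sp_{2g}(\ZZ_\ell)$ surjects onto $\Sp_{2g}(\FF_\ell)$~\cite[Lemme 1, p.~52]{Ser00}.
\item[(S4)] A subgroup of $\GL_{2g}(\FF_\ell)$ of order prime to $\ell$ has an abelian subgroup whose index is bounded in terms of $g$. This follows from Jordan's theorem in characteristic $0$~\cite[Chapter 9]{Ser16}, since the subgroup lifts to $\GL_{2g}(\ZZ_\ell)$ by Schur--Zassenhaus.
\item[(S5)] An open subgroup of a finite product $\prod_{\ell \le C}\GSp_{2g}(\ZZ_\ell)$ has open Frattini subgroup~\cite[\S10.6]{Ser97}.
\end{enumerate}

\subsection{Subgroups of $\GSp_{2g}(\FF_\ell)$}

Over any field, the eigenvalues of an element $t \in \GSp_{2g}$ can be labeled $\lambda_{\pm 1}, \dots, \lambda_{\pm g}$ so that $\lambda_i\lambda_{-i} = \mult(t)$. The products $\lambda_i\lambda_j$, with $i = j$ allowed, therefore take at most $2g^2+1$ values.

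\begin{definition}
The element $t$ is \emph{generic} if these products take exactly $2g^2+1$ values.
\end{definition}

A generic element has distinct eigenvalues. If $p_1, \dots, p_g$ are distinct primes, the diagonal matrix with entries $p_1, \dots, p_g, p_1^{-1}, \dots, p_g^{-1}$ is generic over $\QQ$. Hence $\Sp_{2g}(\FF_\ell)$ contains a generic element for all large $\ell$.

\begin{proposition}\label{prop:criterion}
There is an integer $J$, depending only on $g$, such that the following holds when $\ell$ is large in terms of $g$. Let $G \subset \GSp_{2g}(\FF_\ell)$ be a subgroup such that
\begin{enumerate}
\item[(a)] $G$ contains a generic element $t$, and
\item[(b)] every subgroup of $G$ of index at most $J$ acts irreducibly on $V = \ol{\FF}_\ell^{\,2g}$.
\end{enumerate}
Then $G \supset \Sp_{2g}(\FF_\ell)$.
\end{proposition}

\subsubsection*{Idea of Proof}
A generic element separates the root spaces of $\fsp(V)$, and together with (b) this makes $G$ irreducible on $\fsp(V)$. So $G$ has unipotent elements pointing in every direction. Their products fill a positive proportion of $\Sp_{2g}(\FF_\ell)$.

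\begin{proof}
Take $J$ to be at least $4^g$ and at least the bound in (S4).

\emph{Step 1: $G$ acts irreducibly on $\fsp(V)$ by conjugation.}
Identify $\Sym^2 V$ with $\fsp(V)$ by letting $vw$ act as $x \mapsto \langle v,x\rangle w + \langle w,x\rangle v$. For $X \in \fsp(V)$ we then have
\begin{equation}\label{eq:bracket}
[X, vw] = (Xv)w + v(Xw).
\end{equation}
Choose an eigenbasis $e_{\pm 1}, \dots, e_{\pm g}$ for $t$, with $\langle e_i, e_{-i}\rangle = \pm 1$ and all other pairings zero. Conjugation by $t$ multiplies the monomial $e_ie_j$ by $\lambda_i\lambda_j/\mult(t)$. Since $t$ is generic, the eigenspaces are the diagonal subalgebra $\ft$, spanned by the $e_ie_{-i}$, and the lines spanned by the other monomials. Thus every $t$-stable subspace of $\fsp(V)$ is the sum of a subspace of $\ft$ and some of these lines.

Let $W \subset \fsp(V)$ be a $G$-stable subspace, and put $\fn = \{X \in \fsp(V) : [X,W] \subset W\}$. By (S2), it suffices to prove that $\fn = \fsp(V)$. The description of $t$-stable subspaces, applied to $W$, shows that $\ft \subset \fn$. The Lie algebra $\fn$ is itself $G$-stable, so the same description shows that it is spanned by monomials.

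An $\fn$-submodule of $V$ is $\ft$-stable, so it is spanned by a subset of the $e_i$. There are thus at most $4^g$ such submodules, and $G$ permutes them. Each is therefore stable under a subgroup of index at most $J$. By (b), $V$ is an irreducible $\fn$-module.

Now fix $i$. The space $\fn e_i$ is spanned by those $e_j$ for which $e_{-i}e_j \in \fn$, and it contains $e_i$. For distinct $i,j,k$, formula~\eqref{eq:bracket} gives
\[
[e_{-j}e_k,\ e_{-i}e_j] = c\, e_{-i}e_k \qquad \text{with } c \in \{\pm 1, \pm 2\}.
\]
Hence $e_j \in \fn e_i$ and $e_k \in \fn e_j$ imply $e_k \in \fn e_i$; this is trivial when two of the indices agree. So $\fn e_i$ is a nonzero submodule, and it equals $V$. As $i$ was arbitrary, $\fn$ contains every monomial.

\emph{Step 2: counting.}
By (b) and (S4), $G$ contains an element of order $\ell$. Any such element $x$ is unipotent and lies in $\Sp_{2g}(\FF_\ell)$. Its powers are the values at $s \in \FF_\ell$ of the polynomial
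\[
x^s = \sum_{k < 2g} \binom{s}{k}(x-1)^k.
\]
Let $\log x$ be the derivative of this polynomial at $s=0$. It is nonzero, being the product of $x-1$ and an invertible matrix. The equations saying that $x^s$ is symplectic have degree less than $4g < \ell$ in $s$, so they hold identically. Hence $\log x \in \fsp_{2g}(\FF_\ell)$.

Put $D = \dim \fsp(V) = 2g^2+g$ and $E = 2gD$. The span of all these logarithms is nonzero and $G$-stable. By Step 1, there are $x_1, \dots, x_D \in G$ of order $\ell$ with linearly independent logarithms. Choose a linear map $\pi$ from the $2g \times 2g$ matrices to $\FF_\ell^D$ that sends these logarithms to the standard basis, and set
\[
F(s_1, \dots, s_D) = \pi(x_1^{s_1} \cdots x_D^{s_D}).
\]
This polynomial map has degree at most $E$. Its Jacobian determinant has degree at most $DE$ and equals $1$ at the origin. The determinant is therefore nonzero at no fewer than $\ell^D - DE\ell^{D-1} \geq \ell^D/2$ points of $\FF_\ell^D$. Each such point is isolated in its geometric fiber, and by B\'ezout's inequality a fiber has at most $E^D$ isolated points. So $F$ takes at least $\ell^D/(2E^D)$ values on $\FF_\ell^D$, and $G \cap \Sp_{2g}(\FF_\ell)$ has at least this many elements.

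Since $|\Sp_{2g}(\FF_\ell)| < \ell^D$, the index of this subgroup is less than $2E^D$, which we may assume is less than $\ell$. Elements of order $\ell$ then act trivially on its cosets, so the index is $1$ by (S1).
\end{proof}

\subsection{Open Subgroups of $\GSp_{2g}(\zh)$}

The passage from finite levels to $\zh$ is the usual argument with the lemmas of Frattini and Goursat; compare~\cite[Propositions 2.5 and 2.6]{LSTX}.

\begin{proposition}\label{prop:adelic}
Let $H \subset \GSp_{2g}(\zh)$ be an open subgroup. Then $H'$ is open in $\Sp_{2g}(\zh)$. Moreover, every sufficiently divisible integer $M$ has the following property: if $L \subset H$ is a closed subgroup with $L(M) = H(M)$ and $L(\ell) \supset \Sp_{2g}(\FF_\ell)$ for all $\ell \nmid M$, then $L' = H'$.
\end{proposition}

\begin{proof}
For some $C \geq 5$ we have $H = H_0 \times \prod_{\ell > C}\GSp_{2g}(\ZZ_\ell)$, with $H_0$ open in $\prod_{\ell \le C}\GSp_{2g}(\ZZ_\ell)$. By (S1) and (S3),
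\[
H' = H_0' \times \prod_{\ell > C}\Sp_{2g}(\ZZ_\ell).
\]
The group $H_0$ contains a product of open subgroups $\Gamma_\ell \subset \Sp_{2g}(\ZZ_\ell)$. Each $\Gamma_\ell/\Gamma_\ell'$ is a compact $\ell$-adic Lie group whose Lie algebra is an abelian quotient of $\fsp_{2g}(\QQ_\ell)$, so it is finite. Hence $H'$ is open.

By (S5), if $M$ is sufficiently divisible then $L(M) = H(M)$ forces $L$ to surject onto $H_0$. Then $L'$ surjects onto $H_0'$. It also surjects onto $\Sp_{2g}(\FF_\ell)$ for every $\ell > C$, whether or not $\ell$ divides $M$.

Let $\ell > C$, and suppose inductively that $L'$ surjects onto $P = H_0' \times \prod_{C < p < \ell}\Sp_{2g}(\ZZ_p)$, with kernel $N$. Then $\Sp_{2g}(\FF_\ell)/N(\ell)$ is a quotient of $P$. A nonabelian finite simple quotient of $P$ is a subquotient of $\PSp_{2g}(\FF_p)$ for some $p < \ell$, so it is smaller than $\PSp_{2g}(\FF_\ell)$. Thus $N(\ell) = \Sp_{2g}(\FF_\ell)$ by (S1), and $L'$ surjects onto $P \times \Sp_{2g}(\ZZ_\ell)$ by (S3). By induction, the closed subgroup $L'$ is dense in $H'$.
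\end{proof}

\section{Background on Galois Representations}\label{sec:background}

From now on, $A \to U$ satisfies the hypotheses of Theorem~\ref{thm:main}. We abbreviate $H = H_A$ and $H_u = H_{A_u}$, put $d = [K:\QQ]$, and write $G_F$ for the absolute Galois group of a field $F$.

\subsection{Monodromy Groups}

Let $\rho \colon \pi_1(U) \to H$ be the adelic representation. The image $H^{\geom}$ of $\pi_1(U_{\ol K})$ is a normal subgroup of $H$ contained in $\Sp_{2g}(\zh)$. A point $u \in U(K)$ gives a section of $\pi_1(U) \to G_K$, defined up to conjugacy. Composing with $\rho$ gives the representation $\rho_u \colon G_K \to H$ attached to $A_u$. Consequently
\begin{equation}\label{eq:section}
H = H_u H^{\geom}.
\end{equation}
By the Weil pairing, $\mult \circ \rho_u$ is the cyclotomic character. For each $m$, the quotient $H(m)/H^{\geom}(m)$ of $G_K$ defines a finite Galois extension $K_m/K$.

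\begin{lemma}\label{lem:geom}
For all large $\ell$ we have $H^{\geom}(\ell) = \Sp_{2g}(\FF_\ell)$, and hence $K_\ell = K(\zeta_\ell)$.
\end{lemma}

\begin{proof}
Embed $\ol K$ in $\CC$. In a suitable basis, $H^{\geom}(\ell)$ is the reduction of the topological monodromy group $\Gamma \subset \Sp_{2g}(\ZZ)$. Suppose that $\Gamma \subset \{\pm 1\}$. Then the period map is a single-valued holomorphic map from $U(\CC)$ to Siegel space, which is isomorphic to a bounded domain. It extends to $\PP^r(\CC)$ by Riemann's extension theorem, so it is constant. This contradicts non-isotriviality.

Thus $\Gamma$ has an element other than $\pm 1$, and so does $H^{\geom}(\ell)$ for large $\ell$. For large $\ell$ this group is also normalized by $H(\ell) \supset \Sp_{2g}(\FF_\ell)$. Now apply (S1).
\end{proof}

\subsection{Heights and Isogenies}

Let $h$ denote the stable Faltings height. By Faltings' comparison of heights (\cite[\S3]{Fal83}, \cite[V.4]{FC90}), $h$ is bounded above by a linear function of the logarithmic Weil height for a projective embedding of the coarse moduli space of principally polarized abelian varieties. The map from $U$ to this space is given by polynomials on each of finitely many open sets. So there is a constant $c_1$ with
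\begin{equation}\label{eq:height}
h(A_u) \le c_1(1 + \log \Ht(u)) \qquad \text{for all } u \in U(K).
\end{equation}

\begin{theorem}[{Masser--W\"ustholz~\cite{MW95a}; see also~\cite[Th\'eor\`eme 1.4]{GR14}}]\label{thm:isogeny}
Let $X$ and $Y$ be abelian varieties over a number field $F$ that are isogenous over $F$. There is an $F$-isogeny $Y \to X$ of degree at most $c\max(1,h(X))^\kappa$, where $c$ and $\kappa$ depend only on $\dim X$ and $[F:\QQ]$.
\end{theorem}

We use this through the following consequence, also due to Masser and W\"ustholz~\cite{MW95b}.

\begin{lemma}\label{lem:irreducible}
Let $X$ be an abelian variety over a number field $F$ with $\End_F(X) = \ZZ$. Then $G_F$ acts absolutely irreducibly on $X[\ell]$ for all $\ell > c\max(1,h(X))^\kappa$, where $c$ and $\kappa$ depend only on $\dim X$ and $[F:\QQ]$.
\end{lemma}

\begin{proof}
Let $W \subset X[\ell]^2$ be a $G_F$-submodule. Since $h(X^2) = 2h(X)$, Theorem~\ref{thm:isogeny} gives an isogeny $X^2/W \to X^2$ of degree less than $\ell$, for suitable $c$ and $\kappa$. The composite $X^2 \to X^2/W \to X^2$ is a $2 \times 2$ integer matrix whose kernel on $X[\ell]^2$ is exactly $W$. Hence $W = X[\ell] \otimes \Lambda$ for a subspace $\Lambda \subset \FF_\ell^2$. Taking $W$ inside $X[\ell] \times 0$ shows that $X[\ell]$ is irreducible. Taking $W$ to be a graph shows that every $G_F$-endomorphism of $X[\ell]$ is scalar.
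\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

After some reductions in Section~\ref{ss:setup}, we state the sieve estimate in Section~\ref{ss:body} and deduce the theorem from it. The estimate is proved in Sections~\ref{ss:local} and~\ref{ss:sieve}.

\subsection{Reductions and Standing Assumptions}\label{ss:setup}

Fix $0 < \eps < 1$. There are $\asymp B^{dr}$ points $u \in \OO_K^r$ with $\|u\| \le B$. We say that a property holds for \emph{most} $u$ if it fails for only $O(B^{dr-1/2+\eps})$ of them. For the two asymptotic statements, it is enough to prove the following for every family satisfying our hypotheses:
\begin{equation}\label{eq:goal}
\text{most $u$ lie in $U$ and satisfy $[H : H_u] = \delta_K$.}
\end{equation}
This clearly gives the first statement. For the second, pull the family back to the preimage of $U$ in $\mathbb A^{r+1} \setminus \{0\}$. The projection has a section over a dense open subset of $U$, so $H$ is unchanged. There are $\asymp B^{d(r+1)}$ points of $\PP^r(K)$ of height at most $B$~\cite{Sch79}, and each has a coordinate vector $x \in \OO_K^{r+1}$ with $\|x\| \ll B$~\cite[\S13.4]{Ser97}. So~\eqref{eq:goal} for the new family gives the second statement.

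In proving~\eqref{eq:goal} we may shrink $U$, which does not change $H$, and we may change coordinates by an element of $\GL_r(\ZZ)$. We can therefore make the following choices.
\begin{enumerate}
\item[(a)] We have $U = \{f \neq 0\} \subset \mathbb A^r_K$. Here $f \in \OO_K[x_1, \dots, x_r]$ is squarefree over $K$, has total degree $e \geq 1$, and has a nonzero $x_1^e$ term. Its discriminant $\Delta(x_2, \dots, x_r)$ with respect to $x_1$ is then nonzero.
\item[(b)] The prime $\ell_0 \geq 5$ is such that Lemma~\ref{lem:geom} holds for all $\ell \geq \ell_0$, and $\Sp_{2g}(\FF_{\ell_0})$ contains a generic element.
\item[(c)] The integer $M$ is as in Proposition~\ref{prop:adelic} and is divisible by all primes $\ell \le \ell_0$. Furthermore, $H'$ contains the kernel of $\Sp_{2g}(\zh) \to \Sp_{2g}(\ZZ/M\ZZ)$.
\end{enumerate}

\subsection{Main Body of the Proof}\label{ss:body}

\begin{definition}
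Let $u \in U(K)$ and $\gamma \in H^{\geom}(m)$. A rational prime $p \nmid m$ is a \emph{witness} for $\gamma$ at $u$ if $A_u$ has good reduction at every prime $\pp \mid p$ of $K$, and $\rho_u(\Frob_\pp) \bmod m$ is $H(m)$-conjugate to $\gamma$ for one such $\pp$ and trivial for all the others.
\end{definition}

\begin{proposition}\label{prop:sieve}
Fix $a > 0$. Most $u$ lie in $U$ and have both of the following properties.
\begin{enumerate}
\item Every $\gamma \in H^{\geom}(M)$ has a witness $p \le (\log B)^{2/\eps}$ that splits completely in $K$.
\item For every prime $\ell \nmid M$ with $\ell \le (\log B)^a$, every $\gamma \in H^{\geom}(\ell)$ has a witness.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:sieve}]
Suppose first that $K = \QQ$. By the Kronecker--Weber theorem, the kernel of the cyclotomic character is $G_\QQ'$, so $H_u \cap \Sp_{2g}(\zh) = H_u'$. With~\eqref{eq:section}, this gives
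\begin{equation}\label{eq:overQ}
[H : H_u] = [H \cap \Sp_{2g}(\zh) : H_u'] = \delta_\QQ \cdot [H' : H_u'] \qquad (K = \QQ).
\end{equation}
This proves the lower bound on the index, which is trivial for other $K$.

We turn to~\eqref{eq:goal}. Let $J$ be as in Proposition~\ref{prop:criterion}, and let $\kappa$ be an exponent for which Lemma~\ref{lem:irreducible} holds in dimension $g$ and all degrees up to $dJ$. Fix
\[
a > \max\bigl(\kappa,\ 2d\,(2g)!/\eps\bigr).
\]
Let $B$ be large, and let $u \in U(K) \cap \OO_K^r$ with $\|u\| \le B$ have properties (1) and (2). We show that $[H : H_u] = \delta_K$.

\emph{Step 1: small levels.}
Let $m$ be $M$ or one of the primes in (2). Every element of $H^{\geom}(m)$ has an $H(m)$-conjugate in $H_u(m)$. By~\eqref{eq:section}, it also has an $H^{\geom}(m)$-conjugate there. A proper subgroup of a finite group cannot meet every conjugacy class, so $H_u(m) \supset H^{\geom}(m)$. By~\eqref{eq:section} again, $H_u(m) = H(m)$.

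\emph{Step 2: large primes.}
Let $\ell > (\log B)^a$. We check the two hypotheses of Proposition~\ref{prop:criterion} for $H_u(\ell)$.

By (1), there is a prime $\pp \nmid M$ of good reduction, of norm $q \le (\log B)^{2d/\eps}$, whose Frobenius is generic modulo $\ell_0$. By Weil, its characteristic polynomial on the Tate modules prime to $q$ is a single integer polynomial, with roots $\alpha_i$ of absolute value $\sqrt q$. The products $\alpha_i\alpha_j$ take at most $2g^2+1$ values. They take that many values modulo a prime above $\ell_0$, so they take exactly that many. The difference of two distinct values is a nonzero algebraic integer whose norm has absolute value at most $(2q)^{(2g)!} < \ell$. The values therefore stay distinct modulo a prime above $\ell$. Since also $\pp \nmid \ell$, the element $\rho_u(\Frob_\pp) \bmod \ell$ is generic.

By Step 1, $H_u(\ell_0) \supset \Sp_{2g}(\FF_{\ell_0})$, so $H_u'$ surjects onto $\Sp_{2g}(\ZZ_{\ell_0})$ by (S1) and (S3). An endomorphism of $A_u$ over $\ol K$ commutes with an open subgroup of this group, so it acts on the Tate module as a scalar. Hence $\End_{\ol K}(A_u) = \ZZ$. By~\eqref{eq:height}, $\max(1,h(A_u)) \ll \log B$. Lemma~\ref{lem:irreducible}, applied over the extensions of $K$ of degree at most $J$, now shows that every subgroup of $H_u(\ell)$ of index at most $J$ is absolutely irreducible. Thus $H_u(\ell) \supset \Sp_{2g}(\FF_\ell)$.

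\emph{Step 3: the abelian part.}
By Steps 1 and 2 and Proposition~\ref{prop:adelic}, we have $H_u' = H'$. If $K = \QQ$, we are done by~\eqref{eq:overQ}.

Suppose that $K \neq \QQ$, and let $\gamma \in H^{\geom}$. Take a witness $p$ for $\gamma \bmod M$ as in (1). There are then primes $\pp_1, \pp_2$ above $p$, both with completion $\QQ_p$, whose Frobenius classes modulo $M$ are those of $\gamma$ and $1$ respectively. As $\QQ_p(\mu_{p^\infty})/\QQ_p$ is totally ramified, we may choose Frobenius elements $\sigma_1, \sigma_2 \in G_K$ at these primes that fix $\mu_{p^\infty}$. Both raise roots of unity of order prime to $p$ to the $p$th power. Hence $\sigma_1\sigma_2^{-1}$ fixes all roots of unity, and
\[
\rho_u(\sigma_1\sigma_2^{-1}) \in H_u \cap \Sp_{2g}(\zh).
\]
This element is congruent modulo $M$ to an $H$-conjugate of $\gamma$. By the choice of $M$, it lies in $\gamma H'$. Since $H' \subset H_u$, we get $\gamma \in H_u$. So $H_u \supset H^{\geom}$, and $H_u = H$ by~\eqref{eq:section}.
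\end{proof}

\subsection{Counting Modulo One Prime}\label{ss:local}

To sieve, we need many residue classes with a given Frobenius, uniformly in the level. As in~\cite[\S5]{Zyw10b} and~\cite[\S4.8]{LSTX}, we restrict to lines and apply Grothendieck's specialization theorem.

\begin{theorem}[{\cite[Expos\'e XIII, \S2]{SGA1}, \cite[Th\'eor\`eme 4.4]{OV00}}]\label{thm:specialization}
Let $R$ be a complete discrete valuation ring of residue characteristic $p$, and let $\mathcal Y$ be the complement in $\PP^1_R$ of a divisor \'etale over $R$. Let $\pi_1(\mathcal Y) \to G$ be a continuous homomorphism to a finite group of order prime to $p$. If it is surjective on the fundamental group of the geometric generic fiber, then it is surjective on that of the geometric special fiber.
\end{theorem}

We also need a classical observation of Zariski and van Kampen.

\begin{lemma}\label{lem:line}
Let $b \in \CC^{r-1}$ satisfy $\Delta(b) \neq 0$, and put $Y_b = U(\CC) \cap (\CC \times \{b\})$. Then $\pi_1(Y_b) \to \pi_1(U(\CC))$ is surjective.
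\end{lemma}

\begin{proof}
The roots of $f$ in $x_1$ are bounded by a continuous function of $(x_2, \dots, x_r)$. Taking $x_1$ real and larger than this bound gives a continuous section of $U(\CC) \to \CC^{r-1}$. The part of $U(\CC)$ over $\{\Delta \neq 0\}$ is a fiber bundle, so its fundamental group is generated by loops in $Y_b$ and loops in the section. This group surjects onto $\pi_1(U(\CC))$, where the loops in the section become trivial because $\CC^{r-1}$ is contractible.
\end{proof}

\begin{lemma}\label{lem:local}
There is a constant $c_0 \geq 1$, depending only on the family, with the following property. Let $\gamma \in G = H^{\geom}(m)$ and $n = |G|$. Let $p > c_0n^2$ be a prime not dividing $m$, and let $\pp \mid p$ be a prime of $K$ that splits completely in $K_m$. Then a proportion at least $1/(4n)$ of the classes in $(\OO_K/\pp)^r$ consist of points $u \in U$ for which $A_u$ has good reduction at $\pp$ and $\rho_u(\Frob_\pp) \bmod m$ is $H(m)$-conjugate to $\gamma$.
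\end{lemma}

\begin{proof}
Extend $A$ to an abelian scheme over $\mathcal U = \Spec \OO_K[x_1, \dots, x_r, 1/(Nf)]$, where $N$ is a positive integer divisible by the coefficient of $x_1^e$ in $f$. Then $\rho \bmod m$ factors through $\pi_1(\mathcal U[1/m])$. Take $c_0 \geq N$, and write $\FF_q = \OO_K/\pp$. If $f(u) \notin \pp$, then $A_u$ has good reduction at $\pp$, and its Frobenius class modulo $m$ is that of the point $u \bmod \pp$ in $\mathcal U(\FF_q)$.

If $c_0$ is large, then $\Delta$ is nonzero at half or more of the points of $\FF_q^{r-1}$. Lift such a point to $b \in \OO_K^{r-1}$. It suffices to find $q/(2n)$ suitable values of $x_1 \in \FF_q$ for this $b$.

Let $\OO_\pp$ be the completion of $\OO_K$ at $\pp$, and put $\mathcal Y = \Spec \OO_\pp[x_1, 1/f(x_1,b)]$. This is the complement in $\PP^1_{\OO_\pp}$ of an \'etale divisor of degree $e+1$, and it maps to $\mathcal U[1/m]$. Since $\pp$ splits completely in $K_m$, the fundamental group of the generic fiber of $\mathcal Y$ maps into $G$. So does $\pi_1(\mathcal Y)$, because $\mathcal Y$ is normal. By Lemma~\ref{lem:line}, the map to $G$ is surjective on the geometric generic fiber. As $p > n$, Theorem~\ref{thm:specialization} shows that the associated $G$-cover $X \to \mathcal Y_{\FF_q}$ is geometrically connected. It is tame, so the Riemann--Hurwitz formula bounds its genus by $(e+1)n/2$.

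The points of $X(\ol{\FF}_q)$ on which Frobenius acts as $\gamma$ are the rational points of a twist of $X$. The smooth completion of this twist has at most $(e+1)n$ additional points. By Weil's bound for curves, the twist has at least
\[
q - (e+1)n\sqrt q - (e+1)n \geq q/2
\]
rational points, provided that $c_0 \geq 16(e+1)^2$. Each lies over a point of $\mathcal Y(\FF_q)$ with Frobenius conjugate to $\gamma$, and at most $n$ lie over the same point.
\end{proof}

\subsection{Applying the Large Sieve}\label{ss:sieve}

We use the large sieve over $\ZZ$, in the following special case.

\begin{theorem}[{\cite[\S12.1]{Ser97}}]\label{thm:largesieve}
Fix a norm on $\mathbb R^N$, and let $S \subset \ZZ^N$ lie in a ball of radius $B \geq 1$. Let $\mathcal P$ be a set of primes and $0 < \omega < 1$. Suppose that for each $p \in \mathcal P$, the set $S$ misses a proportion at least $\omega$ of the classes modulo $p$. Then
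\[
|S| \ll B^N \Bigl(\sum_{T} \omega^{|T|}\Bigr)^{-1},
\]
where $T$ runs over the subsets of $\mathcal P$ with product at most $B^{1/2}$. The implied constant depends only on $N$ and the norm.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
Fix $m$ and $\gamma \in H^{\geom}(m)$, and put $n = |H^{\geom}(m)|$ and $\omega = (4n)^{-d}$. Let $\mathcal P$ be a set of primes $p \nmid m$ with $c_0n^2 < p \le z$, such that every prime of $K$ above $p$ splits completely in $K_m$. Let $S$ be the set of $u \in \OO_K^r \simeq \ZZ^{dr}$ with $\|u\| \le B$ that lie outside $U$ or at which $\gamma$ has no witness in $\mathcal P$.

For $p \in \mathcal P$, apply Lemma~\ref{lem:local} to $\gamma$ at one prime above $p$ and to the identity at the others. By the Chinese remainder theorem, $S$ misses a proportion at least $\omega$ of the classes modulo $p$. Suppose that $1 \le k \le |\mathcal P|$ and $z^k \le B^{1/2}$. Keeping only the subsets of size $k$ in Theorem~\ref{thm:largesieve}, we get
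\begin{equation}\label{eq:sieve}
\frac{|S|}{B^{dr}} \ll \binom{|\mathcal P|}{k}^{-1}\omega^{-k} \le \Bigl(\frac{k}{\omega|\mathcal P|}\Bigr)^k.
\end{equation}

For (1), take $m = M$, $z = (\log B)^{2/\eps}$, and $k = \lfloor \log B/(2\log z) \rfloor$. Let $\mathcal P$ consist of the primes in the allowed range that split completely in $K_M$. Here $\omega$ is fixed, and $|\mathcal P| \gg z/\log z$ by the Chebotarev density theorem. Thus
\[
\frac{k}{\omega|\mathcal P|} \ll \frac{\log B}{z} = z^{-1+\eps/2},
\]
and the left side is at most $z^{-1+\eps}$ for large $B$. In particular $1 \le k \le |\mathcal P|$ for large $B$. Since $z^k \geq B^{1/2}/z$, the right side of~\eqref{eq:sieve} is at most $zB^{-(1-\eps)/2} \ll B^{-1/2+\eps}$. Summing over the finitely many $\gamma$ proves (1).

For (2), take $m = \ell$, $z = B^{1/2}$, and $k = 1$. Let $\mathcal P$ consist of the primes $p \equiv 1 \pmod \ell$ in the allowed range. These satisfy the splitting condition because $K_\ell = K(\zeta_\ell)$. Uniformly for $\ell \le (\log B)^a$, the Siegel--Walfisz theorem~\cite[Corollary 5.29]{IK04} gives $\gg B^{1/2}/(\ell\log B)$ primes $p \equiv 1 \pmod \ell$ up to $B^{1/2}$. The quantities $\ell$, $n$, and $\omega^{-1}$, and the number of pairs $(\ell,\gamma)$, are all bounded by a fixed power of $\log B$. The sum of~\eqref{eq:sieve} over all pairs is therefore $\ll B^{-1/2}(\log B)^{O(1)} \ll B^{-1/2+\eps}$.
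\end{proof}

\end{document}
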